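# Entanglement can multiply the capacity of a classical K-receiver broadcast channel by K

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been open whether shared entanglement can enlarge the capacity region of a classical broadcast channel. We show that it can, and we determine the extremal gain. For every K, the supremum over K-receiver channels of the ratio of entanglement-assisted to unassisted sum capacity is exactly K. This matches the gain previously obtained with general non-signaling correlations. The capacity region can grow by a factor approaching K even for physically degraded channels. We also obtain an unbounded gain for point-to-point channels with non-causal state information, and a strict gain for a two-receiver channel with 24 inputs.

## 1. The problem and the results

A broadcast channel $W(y_1,\dots,y_K|x)$ is memoryless and has finite alphabets. The sender has K independent uniform messages. Receiver $k$ must decode the $k$-th with vanishing average error.

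Let $\mathcal R(W)$ be the capacity region. Shared randomness does not change it. Let $\mathcal R^*(W)$ be the region when the parties may share any quantum state independent of the messages. The sender then obtains the codeword by a measurement depending on the messages, and each receiver decodes by a measurement depending on its channel output. Write $C_\Sigma$ and $C^*_\Sigma$ for the two sum capacities. Logarithms are to base 2.

Entanglement does not increase the capacity of a classical point-to-point channel [2]. Hence $R_k\le\max_p I(X;Y_k)$ throughout $\mathcal R^*$, and time sharing gives

$$\mathcal R^*(W)\subseteq K\cdot\mathcal R(W),\qquad C^*_\Sigma(W)\le K\,C_\Sigma(W).\tag{1}$$

### Previous results

Entanglement is known to help classical interference channels [3], multiple access channels [4], and zero-delay relay channels [10]. For multiple access channels with causal state information, the gain can be unbounded [8].

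For broadcast channels the known results on entanglement gains were negative.

- Pereg, Deppe and Boche [1] proved that entanglement between the receivers does not help.
- Fawzi and Fermé [5] proved that on deterministic broadcast channels even non-signaling correlations among all parties do not help.
- Dupuis, Hayden and Li [11] gave a regularized formula for the two-receiver entanglement-assisted region, but no separation for a classical channel was derived from it. In June 2026, Yao and Jafar [8] recorded that no entanglement gain had been found for any classical broadcast channel.

With the stronger resource of arbitrary non-signaling correlations, Yao and Jafar obtained gains approaching K [6] and determined the capacity region [7].

For point-to-point channels with state, they obtained entanglement gains approaching $12/\pi^2\approx1.216$ when the sender learns the state causally [9]. I know of no earlier entanglement gain over the non-causal (Gel'fand–Pinsker) capacity.

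### New results

**Theorem 1.** For every $K\ge2$ and $\varepsilon>0$ there is a classical K-receiver broadcast channel with
$$[0,1]^K\subseteq\mathcal R^*(W)\qquad\text{and}\qquad C_\Sigma(W)\le1+\varepsilon .$$
Consequently $\sup_W C^*_\Sigma(W)/C_\Sigma(W)=K$.

**Theorem 2.** For every $K\ge2$ and $\varepsilon>0$ there are a physically degraded K-receiver channel and positive integers $C_1,\dots,C_K$ with the following properties. With entanglement, one channel use delivers $C_k$ bits to receiver $k$, for all $k$ simultaneously and without error. Without entanglement, every achievable rate tuple satisfies $\sum_k R_k/C_k\le1+\varepsilon$.

So the factor K in the inclusion in (1) is optimal even for degraded channels.

**Theorem 3.** For every $\varepsilon>0$ there is a classical point-to-point channel with i.i.d. state whose unassisted capacity is at most $\varepsilon$, even if the sender knows the state non-causally. With entanglement its capacity is at least $1/\varepsilon$, even if the sender knows the state only causally.

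**Theorem 4.** There is a semi-deterministic two-receiver channel with 24 inputs for which
$$C_\Sigma\le\log6+\frac{1+\sqrt3}{3}<3.496,\qquad C_\Sigma^*=\log12>3.584 .$$

All the channels are explicit. The protocols use only EPR pairs between the sender and individual receivers, and Pauli measurements made separately for each channel use. The alphabets in Theorems 1–3 are very large: in Theorems 1 and 2 they are towers of height $O(K)$. Theorem 4 needs only two EPR pairs per use.

### Approach

Pereg, Deppe and Boche [1, Sec. VII C] consider mirroring the magic-square channel of [4] into a broadcast channel. They explain why the gain disappears: a quantum game strategy helps by inserting correlations into the channel, and entangled decoders cannot do that.

We instead make the sender one of the players. Her measurement outcomes become part of the channel input, as in the zero-error scheme of [14]. They generate interference, which the entangled receiver cancels to obtain a virtual noiseless link. The chain of interfering users is modelled on the non-signaling examples of [6].

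The main difficulty is that the channel must tell the receiver what to measure. This information itself increases the unassisted capacity. To reach the factor K, a short hint must let an entangled receiver cancel a much longer interference term, and no classical choice of inputs may make that term predictable.

We achieve this by playing one magic-square game for every map from a large set to the six lines of the square. Section 3 proves the required property, Section 4 builds a channel from it, and Sections 5 and 6 derive the capacity bounds.

## 2. Preliminaries

Write $d(\cdot,\cdot)$ for total variation distance. For any channel $W$ and any input distribution,

$$I(X;Y)\le\log\sum_y\max_xW(y|x).\tag{2}$$

This follows from $I(X;Y)\le\mathbb E\,D(W(\cdot|X)\,\|\,q)$ with $q(y)\propto\max_xW(y|x)$.

**The magic square [12].** Consider the nine cells of a $3\times3$ array. Let $\mathcal L$ be its six *lines*, the three rows and three columns. An assignment of bits to a line is *valid* if its sum is odd when the line is the third column, and even otherwise. Each line has four valid assignments. No assignment to all nine cells is valid on all six lines, since the rows would give an even total and the columns an odd one.

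Attach to the cells the observables
$$\begin{matrix}\sigma_x\otimes I&I\otimes\sigma_x&\sigma_x\otimes\sigma_x\\ I\otimes\sigma_z&\sigma_z\otimes I&\sigma_z\otimes\sigma_z\\ \sigma_x\otimes\sigma_z&\sigma_z\otimes\sigma_x&\sigma_y\otimes\sigma_y.\end{matrix}$$
They are real and symmetric. Those on a line commute, with product $-I$ on the third column and $I$ on the other lines. Reading the eigenvalue $(-1)^b$ as the bit $b$ gives the following fact.

**(MS)** Suppose two parties share two EPR pairs. If the first measures the observables on a line, she obtains a valid assignment. If the second measures any subset of the observables on that line, he obtains the same bits on those cells.

## 3. Sheets and views

Fix a finite nonempty set $\mathcal S$, and let $\Pi$ be the set of all maps $\pi:\mathcal S\to\mathcal L$.

A *sheet* is a pair $u=(s,a)$. Here $s\in\mathcal S$ and $a=(a_\pi)_{\pi\in\Pi}$, where $a_\pi$ is a valid assignment to the line $\pi(s)$.

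For $G\subseteq\mathcal S$ put
$$Q(G)=\{(\pi,j):\ \pi\in\Pi,\ j\text{ is a cell, and }j\in\pi(s)\text{ for all }s\in G\}.$$
A *view* is a pair $v=(G,z)$ with $z\in\mathbb F_2^{Q(G)}$. Let $\mathcal V$ be the set of views.

The sheet $u=(s,a)$ *matches* $v=(G,z)$, written $u\sim v$, if $s\in G$ and $z(\pi,j)=a_\pi(j)$ for all $(\pi,j)\in Q(G)$. For each $G\ni s$, the sheet matches exactly one view with set $G$. Three views are *compatible* if some sheet matches all three.

Let $\mu$ be the law of a random subset of $\mathcal S$ that contains each element independently with probability $1/8$. To draw a *random view of* $u=(s,a)$, draw $G$ from $\mu$ conditioned on $s\in G$, and take the matching view. Thus

$$\Pr[V=v\mid U=u]=8\mu(G)\,\mathbf 1[u\sim v].\tag{3}$$

For a distribution $p$ on sheets, let $p_S$ be the marginal of $s$, and put $w_p(v)=p\{u:u\sim v\}$. If $U$ has law $p$, then

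$$\Pr[V=v]=8\mu(G)\,w_p(v).\tag{4}$$

We will show that whenever $p_S$ is spread out, $w_p(V)$ is small with constant probability.

**Lemma 5.** Let $\nu$ be any distribution on views, and let $\bar\nu$ be the marginal law of the set $G$. Three independent samples from $\nu$ are incompatible with probability at least $\frac16-3\,d(\bar\nu,\mu)$.

*Proof.* Define $\nu(z|G)$ arbitrarily where $\bar\nu(G)=0$. The distribution $\mu(G)\nu(z|G)$ is at distance $d(\bar\nu,\mu)$ from $\nu$. So it suffices to prove the bound $1/6$ when $\bar\nu=\mu$.

Let $T$ be a random set of cells with the following law.

| Value of $T$ | Number of such sets | Probability of each |
|---|---|---|
| a line | 6 | 1/512 |
| two cells on a common line | 18 | 7/512 |
| one cell | 9 | 34/512 |
| the empty set | 1 | 74/512 |

A given cell lies in $T$ with probability $(34+4\cdot7+2)/512=8^{-1}$. A given collinear pair lies in $T$ with probability $(7+1)/512=8^{-2}$. A given line lies in $T$ with probability $8^{-3}$. So on each line, the three events $j\in T$ are independent, each of probability $1/8$.

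Take independent copies $(T_s)_{s\in\mathcal S}$. Let $\pi(s)$ be a line containing $T_s$, chosen by a fixed rule. For each cell $j$ put $G_j=\{s:j\in T_s\}$, so that $(\pi,j)\in Q(G_j)$.

Given all the $T_s$, draw $z_j$ from $\nu(\cdot|G_j)$, independently for the nine cells, and put $v_j=(G_j,z_j)$. On each line $L$, the views $(v_j)_{j\in L}$ are then three independent samples from $\nu$.

Assign the bit $\beta(j)=z_j(\pi,j)$ to cell $j$. Suppose a sheet $(s,a)$ matches the three views on $L$. Then $s\in G_j$ for all $j\in L$. Hence $T_s=L$ and $\pi(s)=L$. Moreover $\beta(j)=a_\pi(j)$ for $j\in L$, so $\beta$ is valid on $L$.

Since $\beta$ cannot be valid on all six lines, at least one line always carries an incompatible triple. The six triples have the same law, so each is incompatible with probability at least $1/6$. ∎

The next proof conditions on several samples to make further samples nearly independent. This device is known as pinning or correlation rounding [15].

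**Lemma 6.** Let $b\ge1$ be an integer, and suppose $\max_sp_S(s)\le2^{-604(b+1)^2}$. Let $U$ have law $p$, and let $V$ be a random view of $U$. Then
$$\Pr[w_p(V)<2^{-b}]\ge\tfrac1{36}.$$

*Proof.* Call this probability $\eta$. Define the censored view $\tilde V$ to be $V$ if $w_p(V)\ge2^{-b}$, and a new symbol $\perp$ otherwise. By (3) and (4),

$$\sum_{\tilde v}\max_u\Pr[\tilde V=\tilde v\mid U=u]\ \le\ 1+\sum_{v:\,w_p(v)\ge2^{-b}}8\mu(G)\ \le\ 1+2^b\ \le\ 2^{b+1}.\tag{5}$$

So $I(U;\tilde V)\le b+1$ by (2).

*Step 1: near independence.* Let $V_1,V_2,\dots$ be random views of $U$, independent given $U$. Put $h_t=H(\tilde V_{t+1}\mid\tilde V_1,\dots,\tilde V_t)$. Every $h_t$ lies between $H(\tilde V|U)$ and $H(\tilde V)$, so any two of them differ by at most $b+1$.

Put $D_t=2h_t-h_{t+1}-h_{t+2}$ and $N=600(b+1)$. Then
$$\sum_{t=0}^{N-1}D_t=2(h_0-h_N)+(h_1-h_{N+1})\le3(b+1).$$
Fix $t<N$ with $D_t\le1/200$, and let $A=(\tilde V_1,\dots,\tilde V_t)$.

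Given $A$, the views $V_{t+1},V_{t+2},V_{t+3}$ have a common conditional law $\nu_A$. Let $\tilde\nu_A$ be its censored version. Let $\rho_A$ be the conditional joint law of the three censored views. By the chain rule,
$$\mathbb E\,D(\rho_A\,\|\,\tilde\nu_A^{\otimes3})=3h_t-(h_t+h_{t+1}+h_{t+2})=D_t.$$
The inequalities of Pinsker and Jensen give

$$\mathbb E\,d(\rho_A,\tilde\nu_A^{\otimes3})\le\sqrt{(\ln2)/400}\le\tfrac1{24}.\tag{6}$$

*Step 2: the set marginal stays close to $\mu$.* Let $S$ be the first component of $U$, and write $p(s|A)$ for its posterior law. By (3),
$$\bar\nu_A(G)=\mu(G)\cdot8\sum_{s\in G}p(s|A).$$
Under $\mu$, the density $8\sum_{s\in G}p(s|A)$ has mean 1 and variance $7\sum_sp(s|A)^2$. Therefore
$$d(\bar\nu_A,\mu)\le\tfrac12\sqrt{7\max_sp(s|A)}.$$
Applying (5) to each of the $t$ coordinates of $A$,
$$\mathbb E\max_sp(s|A)=\sum_\xi\max_s\,p_S(s)\Pr[A=\xi\mid S=s]\le2^{-604(b+1)^2}\,2^{(b+1)N}\le2^{-16}.$$
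Jensen's inequality now gives

$$3\,\mathbb E\,d(\bar\nu_A,\mu)\le\tfrac{3\sqrt7}{512}\le\tfrac1{24}.\tag{7}$$

*Step 3: comparison.* Call a triple of censored views *bad* if it contains $\perp$ or is incompatible. The views $V_{t+1},V_{t+2},V_{t+3}$ all match $U$, so $\mathbb E\,\rho_A(\text{bad})\le3\eta$.

On the other hand, censoring an incompatible triple always gives a bad triple. So Lemma 5 and (7) give $\mathbb E\,\tilde\nu_A^{\otimes3}(\text{bad})\ge\frac16-\frac1{24}$. By (6), $3\eta\ge\frac16-\frac2{24}=\frac1{12}$. ∎

Now fix an integer $C\ge2$ and put
$$\Lambda=605(C+8)^2.$$
For a given $p$, call $s$ *rare* if $p_S(s)\le2^{-\Lambda}$, and call a view $v$ *light* if $w_p(v)<2^{-C}$. Let $\theta(u)$ be the probability that a random view of $u$ is light.

**Lemma 7.** For every $p$, the set $B=\{u=(s,a):\ s\text{ is rare and }\theta(u)<1/64\}$ has $p(B)\le1/C$.

*Proof.* Suppose not, and let $p'=p(\cdot|B)$. Then $\max_sp'_S(s)\le C2^{-\Lambda}\le2^{-604(C+8)^2}$. Draw $U$ from $p'$. By Lemma 6 with $b=C+7$, we have $w_{p'}(V)<2^{-C-7}$ with probability at least $1/36$.

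Consider a view with $w_{p'}(v)<2^{-C-7}$ and $w_p(v)\ge2^{-C}$. By (4), its probability under $p'$ is at most $2^{-7}$ times its probability under $p$. So such views have total probability at most $1/128$ under $p'$.

It follows that $\mathbb E_{p'}\theta(U)\ge\frac1{36}-\frac1{128}>\frac1{64}$. This contradicts the definition of $B$. ∎

## 4. The basic channel

Put $r=\lceil64\ln C\rceil$. The point-to-point channel $\Gamma(\mathcal S,C)$ has input $x=(s,a,m)$, where $(s,a)$ is a sheet and $m\in\mathbb F_2^C$.

The channel draws $r$ independent random views $V_i=(G_i,z_i)$ of the sheet. It also draws an independent uniformly random function $F:\mathcal V^r\to\mathbb F_2^C$. It outputs
$$Y=\big(G_1,\dots,G_r,\ F,\ m+F(V_1,\dots,V_r)\big).$$

**Proposition 8.**

(a) Suppose the sender and receiver share $2\cdot6^{|\mathcal S|}$ EPR pairs. Given any $s$ and $m$, the sender can produce $a$ such that, on input $(s,a,m)$, the receiver recovers $m$ with certainty. The receiver need not know $s$.

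(b) For any input distribution $p$, let $\alpha=\Pr[p_S(S)\le2^{-\Lambda}]$. Then
$$C\alpha-3\ \le\ I(X;Y)\ \le\ C+3r .$$

*Proof.* (a) Reserve two EPR pairs for each $\pi\in\Pi$. On those pairs the sender measures the line $\pi(s)$, and lets $a_\pi$ be the outcome.

On the same pairs, the receiver measures every cell $j$ with $(\pi,j)\in\bigcup_iQ(G_i)$. Each $G_i$ contains $s$, so all these cells lie on $\pi(s)$. By (MS) he obtains $a_\pi(j)$. He therefore knows $V_1,\dots,V_r$, and subtracts $F(V_1,\dots,V_r)$ to get $m$.

(b) Write $x\sim y$ if the output $y=(G_1,\dots,G_r,f,c)$ is possible on input $x$. The transition probability is $\kappa(y)\mathbf 1[x\sim y]$, where
$$\kappa(y)=\Pr[F=f]\prod_{i=1}^r8\mu(G_i).$$
Since $\sum_y\kappa(y)=8^r2^C$, the upper bound follows from (2).

The same form of the transition probability gives
$$I(X;Y)=\mathbb E\log\frac1{p\{x':x'\sim Y\}},$$
and the quantity under the expectation is nonnegative.

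Condition on $X$ and on $V_1,\dots,V_r$. Consider an input $x'=(s',a',m')$ whose sheet fails to match some $V_i$. If $s'\notin\bigcap_iG_i$, then $x'\not\sim Y$. Otherwise its views on $G_1,\dots,G_r$ form a tuple different from $(V_1,\dots,V_r)$, so $x'\sim Y$ with probability $2^{-C}$ over $F$. Writing $w_p$ for the weights of the sheet marginal of $p$, we get
$$\mathbb E_F\ p\{x':x'\sim Y\}\le\min_iw_p(V_i)+2^{-C}.$$
If some $V_i$ is light, this is at most $2^{1-C}$. By Jensen's inequality,
$$I(X;Y)\ge(C-1)\Pr[\text{some }V_i\text{ is light}].$$

By Lemma 7, the sheet satisfies $\theta\ge1/64$ with probability at least $\alpha-1/C$. For such a sheet, the probability that no view is light is at most $e^{-r/64}\le1/C$. Hence $I(X;Y)\ge(C-1)(\alpha-2/C)\ge C\alpha-3$. ∎

The same number $\alpha$ limits what $S$ can convey through any other channel.

**Lemma 9.** Let $Z$ be the output of a channel with input $S$ and capacity at most $c$. With $\alpha$ as above,
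$$I(S;Z)\le\alpha c+(1-\alpha)\Lambda+1.$$

*Proof.* Let $E$ indicate that $S$ is rare. Then $I(S;Z)\le1+I(S;Z|E)$. Given $E=1$, the mutual information is at most $c$. Given $E=0$, the variable $S$ takes at most $2^\Lambda$ values. ∎

## 5. An outer bound without entanglement

The following lemma uses the standard argument for more capable channels; compare [16].

**Lemma 10.** Let $\omega_1\ge\dots\ge\omega_K>0$, and put
$$\Delta_k=\max_p\big[\omega_{k+1}I(X;Y_{k+1})-\omega_kI(X;Y_k)\big].$$
Every point of $\mathcal R(W)$ satisfies
$$\sum_k\omega_kR_k\le\omega_1\max_pI(X;Y_1)+\sum_{k<K}\Delta_k .$$

*Proof.* We first show that, for every law of $X^n$,

$$\omega_{k+1}I(X^n;Y_{k+1}^n)-\omega_kI(X^n;Y_k^n)\le n\Delta_k.\tag{8}$$

Split $X^n$ into $A=X^{n-1}$ and $B=X_n$. Let $Y_A,Y_B$ be the corresponding outputs of receiver $k$, and $Z_A,Z_B$ those of receiver $k+1$. Memorylessness and the chain rule give
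$$\begin{aligned}I(A,B;Z_A,Z_B)&=I(A;Z_A|Y_B)+I(B;Z_B|Z_A)+I(Z_A;Y_B),\\ I(A,B;Y_A,Y_B)&=I(A;Y_A|Y_B)+I(B;Y_B|Z_A)+I(Z_A;Y_B).\end{aligned}$$
Take the weighted difference. The first terms contribute at most $(n-1)\Delta_k$, by induction applied for each value of $Y_B$. The second terms contribute at most $\Delta_k$. The third terms contribute at most 0, because $\omega_{k+1}\le\omega_k$. This proves (8).

Now take a sequence of codes with messages $M_1,\dots,M_K$ and vanishing error. Fano's inequality and the independence of the messages give
$$nR_k-o(n)\le I(M_k;Y_k^n|M_{<k})=I(X^n;Y_k^n|M_{<k})-I(X^n;Y_k^n|M_{\le k}).$$
Multiply by $\omega_k$, sum over $k$, and drop the last negative term. The result is at most
$$\omega_1I(X^n;Y_1^n)+\sum_{k<K}\big[\omega_{k+1}I(X^n;Y_{k+1}^n|M_{\le k})-\omega_kI(X^n;Y_k^n|M_{\le k})\big].$$
Apply (8) for each value of $M_{\le k}$, use $I(X^n;Y_1^n)\le n\max_pI(X;Y_1)$, and divide by $n$. ∎

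## 6. Proofs of the theorems

### The nested construction

Choose an integer $C_1\ge2$ and put $C_{k+1}=C_k^3$. Let $r_k$ and $\Lambda_k$ be the parameters belonging to $C_k$. All implied constants below are absolute.

Let $\mathcal S_K$ be a single point. For $k=K,K-1,\dots,1$, let $\Gamma_k=\Gamma(\mathcal S_k,C_k)$. When $k>1$, let $\mathcal S_{k-1}$ be the entire input alphabet of $\Gamma_k$. An input $X=X_1$ of $\Gamma_1$ then contains inputs of all the other channels:
$$X_k=(X_{k+1},a_k,m_k)\qquad(k<K).$$
Let $Y_k$ be the output of $\Gamma_k$ on input $X_k$, with independent channel randomness for different $k$.

**With entanglement.** The sender applies Proposition 8(a) for $k=K,K-1,\dots,1$ in turn. At step $k$ she uses the pairs shared with receiver $k$. For $k<K$ she takes $s$ to be the input $X_{k+1}$ that she has just produced. Each receiver $k$ then recovers $m_k\in\mathbb F_2^{C_k}$ from $Y_k$ with certainty.

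**Without entanglement.** Fix any law of $X$, and put $I_k=I(X;Y_k)=I(X_k;Y_k)$. For $k<K$, let $\alpha_k$ be the probability that $X_{k+1}$ is rare at the threshold $2^{-\Lambda_k}$. Proposition 8(b) and Lemma 9 give
$$I_k\ge C_k\alpha_k-3,\qquad I_{k+1}\le\alpha_k(C_{k+1}+3r_{k+1})+\Lambda_k+1 .$$
Since $\Lambda_k=O(C_k^2)$ and $r_{k+1}=O(\log C_k)$,

$$\frac{I_{k+1}}{C_{k+1}}-\frac{I_k}{C_k}\le\frac3{C_k}+\frac{3r_{k+1}+\Lambda_k+1}{C_k^3}=O\!\left(\frac1{C_k}\right).\tag{9}$$

We also have

$$\frac{I_1}{C_1}\le1+O\!\left(\frac{\log C_1}{C_1}\right),\qquad\sum_k\frac1{C_k}\le\frac2{C_1}.\tag{10}$$

### Proof of Theorem 1

Receiver $k$ observes $Y_k$ with probability $1/C_k$, and an erasure symbol otherwise. The erasures are independent of everything else.

With entanglement, receiver $k$ obtains a memoryless erasure channel with input $m_k$. Its capacity is $C_k\cdot(1/C_k)=1$. The $m_k$ can be chosen independently, so $[0,1]^K\subseteq\mathcal R^*$.

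Without entanglement, the mutual information between the input and the output of receiver $k$ is $I_k/C_k$. Lemma 10 with all weights equal to 1, together with (9) and (10), gives
$$C_\Sigma\le1+O\!\left(\frac{\log C_1}{C_1}\right).$$
Take $C_1$ large. The statement about the supremum follows from (1). ∎

### Proof of Theorem 2

Receiver $k$ now observes $\hat Y_k=(Y_1,\dots,Y_k)$, without erasures. This channel is physically degraded. The entangled protocol delivers $C_k$ bits to each receiver $k$ in one use, without error.

The $Y_i$ are independent given $X$, so
$$I(X;\hat Y_{k+1})\le I_{k+1}+\sum_{i\le k}(C_i+3r_i)=I_{k+1}+O(C_k).$$
Also $I(X;\hat Y_k)\ge I_k$. Hence the bound $O(1/C_k)$ in (9) remains true for the outputs $\hat Y_k$. Lemma 10 with $\omega_k=1/C_k$ gives
$$\sum_k\frac{R_k}{C_k}\le1+O\!\left(\frac{\log C_1}{C_1}\right).$$
Take $C_1$ large. ∎

### Proof of Theorem 3

Take $\Gamma(\mathcal S,C)$ with $|\mathcal S|=2^{\Lambda+C}$. Let $S$ be a uniform channel state, and let the sender choose $(a,m)$. Number the four valid assignments of each line, so that the input alphabet does not depend on $S$.

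By the Gel'fand–Pinsker theorem [13], the unassisted capacity with non-causal state information is
$$\max\,[I(T;Y)-I(T;S)].$$
The maximum is over conditional laws, given $S$, of a finite auxiliary variable $T$ and the input $(a,m)$.

Put $X=(S,a,m)$, so that $T-X-Y$ is a Markov chain. Compute $\alpha$ for each conditional law of $X$ given $T$, and let $\bar\alpha$ be its average. Proposition 8(b) gives
$$I(T;Y)=I(X;Y)-I(X;Y|T)\le C(1-\bar\alpha)+3r+3 .$$
Lemma 9 with $Z=S$ and $c=\Lambda+C$ gives $H(S|T)\le\Lambda+\bar\alpha C+1$. Therefore
$$I(T;S)\ge C(1-\bar\alpha)-1 .$$
Together these yield $I(T;Y)-I(T;S)\le3r+4$.

Now deliver the output with probability $q=C^{-1/2}$ and erase it otherwise. The unassisted capacity becomes
$$\max\,[q\,I(T;Y)-I(T;S)]\le q(3r+4)=O(C^{-1/2}\log C).$$
The protocol of Proposition 8(a) uses only the current state. It yields an erasure channel of capacity $qC=\sqrt C$. Take $C$ large. ∎

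### Proof of Theorem 4

The input is $X=(L,a)$, where $L$ is a line and $a$ is a valid assignment to it. There are 24 inputs. The channel picks a uniform cell $J\in L$ and outputs
$$Y_1=(J,\beta)\ \text{ with }\beta=a(J),\qquad Y_2=L .$$

**With entanglement.** Let $\mathcal E$ be the space of $3\times3$ binary matrices whose row and column sums are all even. To send $e\in\mathcal E$ and $L\in\mathcal L$, the sender measures the line $L$ on two EPR pairs shared with receiver 1. She obtains $a_0$ and transmits $(L,\,a_0+e|_L)$. Receiver 1 measures the cell $J$, and so learns $(J,e(J))$.

Let the second message be a uniform sequence in $\mathcal L^n$, which receiver 2 reads directly. The cells $J$ are then i.i.d. uniform and independent of the first message. So receiver 1 sees the memoryless channel $e\mapsto(J,e(J))$. For uniform $e\in\mathcal E$ each $e(j)$ is a uniform bit, so this channel carries one bit per use. Hence $(1,\log6)\in\mathcal R^*$.

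Conversely, merge the two receivers and apply [2]. This gives
$$C^*_\Sigma\le\max_pI(X;Y_1,Y_2)\le\log36-\log3.$$
Thus $C_\Sigma^*=\log12$.

**Without entanglement.** We have $I(X;Y_1)=H(Y_1)-\log3\le\log6$. Since $H(L,J)=H(L)+\log3$,

$$I(X;Y_2)-I(X;Y_1)=H(L|J)-H(\beta|J).\tag{11}$$

Fix the law of $L$, with row probabilities $x_i$ and column probabilities $y_l$. The entropy $H(\beta|J)$ is concave in the conditional law of $a$ given $L$. So (11) is maximized when each line has one fixed assignment.

In that case some row and column disagree at their common cell. At that cell $\beta$ and $L$ determine each other, so the cell contributes 0 to (11).

The binary entropy satisfies $h(t)\le2\sqrt{t(1-t)}$. So each other cell $(i,l)$ contributes at most
$$\frac{x_i+y_l}3\,h\!\left(\frac{x_i}{x_i+y_l}\right)\le\frac23\sqrt{x_iy_l}.$$

A $3\times3$ matrix with one zero and eight ones has operator norm $1+\sqrt3$: after moving the zero to the diagonal, it is symmetric with eigenvalues $0$ and $1\pm\sqrt3$. Hence (11) is at most
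$$\frac23(1+\sqrt3)\sqrt{\textstyle\sum_ix_i\cdot\sum_ly_l}\ \le\ \frac{1+\sqrt3}3 .$$
Lemma 10 with $\omega_1=\omega_2=1$ completes the proof. ∎
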